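\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newcommand{\PP}{\mathbb P}

\title{Examples of plane curves with many tacnodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct complex plane curves of degree $d$ with $\frac{41}{192}d^2-O(d)$ tacnodes, asymptotically more than $96\%$ of the number allowed by Miyaoka's inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $t(d)$ be the largest number of tacnodes on a reduced complex plane curve of degree $d$ with only simple singularities. Miyaoka's inequality, applied to the double plane branched along the curve, gives the following bound.

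\begin{theorem}[\cite{Mi}, \cite{Hz}]\label{upper}
If $d\geq 6$ is even, then $t(d)\leq \frac{2}{45}\,d(5d-6)$.
\end{theorem}

Adding a general line shows that $t(d+1)\geq t(d)$. Pulling back by $(X:Y:Z)\mapsto(X^k:Y^k:Z^k)$, in general coordinates, shows that $t(kd)\geq k^2t(d)$. Hence the limit
$$\tau:=\lim_{d\to\infty}\frac{t(d)}{d^2}=\sup_d\frac{t(d)}{d^2}$$
exists, and $\tau\leq 2/9$.

The four conics $X^2\pm Y^2\pm Z^2=0$ form a curve with $12$ tacnodes, so $\tau\geq 3/16$. We have not found a larger constant stated in the literature. Configurations of conics with many tacnodes were studied by Megyesi and Szab\'o \cite{MS}. For the parallel problem on cusps, good examples were obtained by Hirano \cite{Hn} and by Calabri, Paccagnan and Stagnaro \cite{CPS}, who iterate coverings branched along tangent lines. The survey \cite{GS} discusses what is known about the sharpness of such upper bounds.

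\begin{question}
What is the value of $\tau$? In particular, how close can plane curves come to the bound of Theorem \ref{upper}?
\end{question}

We prove the following.

\begin{theorem}\label{main}
For every odd $n\geq 1$ there is a reduced plane curve of degree $24n$ whose singular points are exactly $123n^2-13n+1$ tacnodes and $18n-2$ nodes. Consequently $t(d)\geq\frac{41}{192}d^2-O(d)$, and
$$0.2135\ldots=\frac{41}{192}\leq\tau\leq\frac29=0.2222\ldots$$
\end{theorem}

This is only a partial answer to the question. It removes three quarters of the interval between $3/16$ and $2/9$, but it does not determine $\tau$.

The curves are pullbacks of one union of four conics under the symmetric square of a covering $f:\PP^1\to\PP^1$. Such a map is branched along a conic and some of its tangent lines, and it turns suitable points of these curves into tacnodes. Our configuration has four useful lines, over which one would like ramification indices $2,2,4,4$. The Hurwitz formula forbids this. We therefore let $f$ factor through an intermediate triple covering, so that the index $4$ occurs on only two thirds of the sheets. The other factor of $f$ comes from an isogeny of elliptic curves.

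Symmetric squares of maps induced by isogenies are known from the theory of complex crystallographic groups \cite{KTY}. Uluda\u g \cite{Ul} used coverings branched along a conic and its tangents to construct ball quotient orbifolds. The use of folding maps to produce many singular points goes back to Chmutov \cite{Ch}. All the verifications needed here are done by hand in Section \ref{computations}.

\subsection*{Notation}

We work over $\mathbb C$, and $\omega$ is a primitive cube root of unity. A node and a tacnode are curve singularities analytically equivalent to $v^2=u^2$ and $v^2=u^4$, respectively. The multiplicity of a map $f:\PP^1\to\PP^1$ at a point is its ramification index there, and $\nu_k(a)$ is the number of points of $f^{-1}(a)$ of multiplicity $k$. A plane curve and its equation are denoted by the same letter.

\section{Symmetric squares of coverings}

We identify $\PP^2$ with the set of unordered pairs of points of $\PP^1$ by
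$$\{x,y\}\longmapsto (X:Y:Z)=(x+y:1+xy:1-xy).$$
The pairs $\{x,x\}$ form the conic
$$Q:=X^2-Y^2+Z^2.$$
The pairs containing a given point $a$ form the line $L_a$ tangent to $Q$ at $\{a,a\}$. For finite $a$ its equation is
\begin{equation}\label{line}
2aX=(a^2+1)Y+(a^2-1)Z.
\end{equation}
If $a\neq b$, local coordinates $u,v$ of $\PP^1$ centred at $a,b$ give local coordinates at $\{a,b\}$, with $L_a=\{u=0\}$ and $L_b=\{v=0\}$. At $\{a,a\}$ we take for $u,v$ two copies of the same coordinate. Then $s=u+v$ and $\delta=(u-v)^2$ are local coordinates, with $Q=\{\delta=0\}$.

Let $f:\PP^1\to\PP^1$ have degree $e$, and let $B$ be a finite set containing its branch values. The morphism
$$F:\PP^2\longrightarrow\PP^2,\qquad \{x,y\}\longmapsto\{f(x),f(y)\},$$
is finite. For general $a$ the divisor $F^*L_a$ is a sum of $e$ lines, so $F^*\mathcal O(1)=\mathcal O(e)$. Moreover $F$ is \'etale of degree $e^2$ over the complement of
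$$\Lambda:=Q\cup\bigcup_{a\in B}L_a.$$
Let $C$ be a reduced plane curve with no component in $\Lambda$. Then $F^*C$ is reduced, of degree $e\deg C$, and each tacnode of $C$ outside $\Lambda$ gives $e^2$ tacnodes of $F^*C$.

\begin{proposition}\label{local}
Let $p=\{a,b\}$ be a point of $C$.
\begin{enumerate}
\item If $C$ and $\Lambda$ are smooth and transversal at $p$, then $F^*C$ is smooth over $p$.
\item If $a=b\notin B$, and $C$ is smooth at $p$ with $(C\cdot Q)_p=4$, then the singular points of $F^*C$ over $p$ are $\binom e2$ tacnodes.
\end{enumerate}
Now suppose that $a\neq b$, and let $x\in f^{-1}(a)$ and $y\in f^{-1}(b)$ have multiplicities $k$ and $l$. The germ of $F^*C$ at $\{x,y\}$ is equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item $\eta^2=\xi^{2k}$, if $b\notin B$ and $p$ is a node of $C$ with both branches transversal to $L_a$;
\item $\eta^2=\xi^{k}$, if $b\notin B$ and $C$ is smooth at $p$ with $(C\cdot L_a)_p=2$;
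\item $\eta^l=\xi^{k}$, if $C$ is smooth at $p$ and transversal to $L_a$ and $L_b$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume first that $a=b\notin B$. At the $e$ points $\{x,x\}$ over $p$, the map $F$ is a local isomorphism. At each of the $\binom e2$ points $\{x,y\}$ with $x\neq y$, the pullbacks of $u,v$ are local coordinates. If $C$ is transversal to $Q$, it is given by $s=h(\delta)$, and its pullback $u+v=h((u-v)^2)$ is smooth. In case (2) it is given by $\delta=h(s)$ with $h$ vanishing to order $4$, and $(u-v)^2=h(u+v)$ is a tacnode.

If $a\neq b$, choose coordinates $\xi,\eta$ at $x,y$ in which $F$ is given by $u=\xi^k$, $v=\eta^l$. We have $l=1$ when $b\notin B$. In case (1) we may assume that $a\in B$ and $b\notin B$. Then $C$ is a graph $v=h(u)$, with smooth pullback $\eta=h(\xi^k)$. In case (3), $C$ is the union of two graphs $v=h_i(u)$ with $h_1'(0)\neq h_2'(0)$. Their pullbacks are smooth and meet with multiplicity $k$. In cases (4) and (5), $C$ is given by $u=v^2\cdot(\text{unit})$ and $v=u\cdot(\text{unit})$, respectively. The claims follow by substituting and absorbing the unit into a coordinate.
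\end{proof}

\section{Construction}

Let $C$ be the curve of degree $8$ formed by the four smooth conics
\begin{equation}\label{conics}
\begin{aligned}
C_1&:=X^2-2Y^2-2YZ, &\quad C_3&:=(1-\omega)X^2-(1-\omega^2)Y^2+Z^2,\\
C_2&:=X^2-2Y^2+2YZ, &\quad C_4&:=(1+\omega)X^2-(1-\omega^2)Y^2+Z^2.
\end{aligned}
\end{equation}
Let $a_1,a_2$ be the roots of $x^2-2x-1$, and $b_1,b_2$ the roots of $x^2-2\omega x-1$. These four numbers are distinct. Put
$$B:=\{a_1,a_2,b_1,b_2\},\qquad M_i:=L_{a_i},\qquad N_i:=L_{b_i},$$
so that $\Lambda=Q\cup M_1\cup M_2\cup N_1\cup N_2$. The next statement is proved in Section \ref{computations}.

\begin{proposition}\label{config}
The singular points of $C$ are $11$ tacnodes, none of them on $\Lambda$, and $2$ nodes. The curves $C$ and $\Lambda$ are smooth and transversal at each of their common points, with exactly the following exceptions:
\begin{enumerate}
\item[(a)] the points $\{0,0\}$ and $\{\infty,\infty\}$, where $C$ is smooth and meets $Q$ with multiplicity $4$;
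\item[(b)] the two nodes of $C$, which are smooth points of $\Lambda$, one on each $M_i$, with both branches transversal to $M_i$;
\item[(c)] one point on each $N_i$, smooth on both $C$ and $\Lambda$, where $C$ meets $N_i$ with multiplicity $2$;
\item[(d)] the four points $M_i\cap N_j$, where $C$ is smooth and transversal to both lines.
\end{enumerate}
\end{proposition}

We now define the covering $f$. The Riemann existence theorem, applied to the transpositions $(12),(12),(23),(23)$, gives a connected triple covering $f_0$ of $\PP^1$ simply branched over $B$. Its source is $\PP^1$ by the Hurwitz formula. Write
$$f_0^*(z)=2z'+z''\qquad\text{for } z\in B.$$
Let $E\to\PP^1$ be the double covering branched at
$$a_1'',\quad a_2'',\quad b_1',\quad b_2'.$$
With a ramification point as origin, $E$ is an elliptic curve and this covering is the quotient by $\pm1$.

Fix an odd number $n$ and an isogeny $E'\to E$ of degree $n$. It induces a map
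$$\lambda:\PP^1=E'/{\pm1}\longrightarrow E/{\pm1}=\PP^1$$
of degree $n$, unbranched outside the four points above. Since $n$ is odd, the isogeny is bijective on $2$-torsion. Hence the fibre of $\lambda$ over each of these points consists of one simple point and $(n-1)/2$ double points.

The composition $f:=f_0\circ\lambda$ has degree $e=3n$ and is branched only over $B$. Its fibres there are completely described by
\begin{equation}\label{fibres}
\begin{aligned}
\nu_1(a_i)&=1, &\quad \nu_2(a_i)&=\frac{3n-1}{2},\\
\nu_1(b_i)&=n, &\quad \nu_2(b_i)&=1, &\quad \nu_4(b_i)&=\frac{n-1}{2}.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be the symmetric square of $f$. The curve $F^*C$ is reduced, of degree $8e=24n$. By Proposition \ref{local}(1), its singular points lie over the tacnodes of $C$ and over the points (a)--(d) of Proposition \ref{config}. Cases (2)--(5) of Proposition \ref{local} apply to (a)--(d), in this order. In view of (\ref{fibres}), only nodes and tacnodes occur, in the following numbers.
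$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l}
\text{points of } C&\text{tacnodes of }F^*C&\text{nodes of }F^*C\\ \hline
\text{tacnodes}&11e^2=99n^2&0\\
\text{(a)}&2\binom e2=9n^2-3n&0\\
\text{(b)}&2e\,\nu_2(a_i)=9n^2-3n&2e\,\nu_1(a_i)=6n\\
\text{(c)}&2e\,\nu_4(b_j)=3n^2-3n&2e\,\nu_2(b_j)=6n\\
\text{(d)}&4\,\nu_2(a_i)\nu_4(b_j)=3n^2-4n+1&4\,\nu_2(a_i)\nu_2(b_j)=6n-2
\end{array}
$$
The totals are $123n^2-13n+1$ and $18n-2$.

Given $d\geq24$, take the odd number $n$ with $24n\leq d<24n+48$ and add $d-24n$ general lines. This creates only nodes, so
$$t(d)\geq \frac{123}{576}\,d^2-O(d)=\frac{41}{192}\,d^2-O(d).\qedhere$$
\end{proof}

\section{Computations}\label{computations}

It remains to prove Proposition \ref{config}.

\subsection{The conics}\label{conicsec}

For $m\neq0,2$, consider the smooth conic
$$K_m:=mX^2-m(2-m)Y^2+Z^2.$$
Then $Q=K_1$, $C_3=K_{1-\omega}$ and $C_4=K_{1+\omega}$. We have the identities
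\begin{equation}\label{pencils}
\begin{aligned}
K_m-mC_1&=(mY+Z)^2, &\qquad C_4-C_3&=2\omega X^2,\\
K_m-mC_2&=(mY-Z)^2, &\qquad C_2-C_1&=4YZ.
\end{aligned}
\end{equation}
They give all the intersection points of the four conics.
\begin{itemize}
\item For $m=1\pm\omega$, the conic $K_m$ is tangent to $C_1$ at the two points $(X:1:-m)$ with $X^2=2(1-m)$. It is tangent to $C_2$ at the two points $(X:1:m)$ with $X^2=2(1-m)$.
\item The conics $C_3$ and $C_4$ are tangent at the two points $(0:1:Z)$ with $Z^2=1-\omega^2$.
\item The conics $C_1$ and $C_2$ are tangent at $(0:0:1)$, and they also meet at $(\pm\sqrt2:1:0)$.
\end{itemize}
These $13$ points are distinct. By B\'ezout's theorem the $11$ tangencies have multiplicity exactly $2$, and the other two intersections are transversal. So $C$ has $11$ tacnodes and $2$ nodes.

Taking $m=1$ in (\ref{pencils}), we see that $Q$ meets $C_1$ only at $(0:1:-1)=\{\infty,\infty\}$, and $C_2$ only at $(0:1:1)=\{0,0\}$. Both intersections therefore have multiplicity $4$. For $m=1\pm\omega$, the identity
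$$K_m-mQ=(1-m)(Z^2-mY^2)$$
shows that $K_m$ meets $Q$ at the four distinct points
\begin{equation}\label{onQ}
(X:1:Z),\qquad X^2=1-m,\quad Z^2=m,
\end{equation}
hence transversally. None of these points of $Q$ is among the $13$ singular points of $C$. This gives (a), and shows that $C$ is smooth and transversal to $Q$ at their other common points.

\subsection{The lines}

Let $a$ be a root of $x^2-2cx-1$, where $c\in\{1,\omega\}$. Dividing (\ref{line}) by $2a$, we can write $L_a$ as
$$X=cZ+rY,\qquad r=\frac{a^2+1}{2a},\qquad r^2=c^2+1.$$
The other root $-1/a$ gives $-r$. So the two lines together have the equation
\begin{equation}\label{pair}
P_c:=(X-cZ)^2-(c^2+1)Y^2,
\end{equation}
with $P_1=M_1\cup M_2$ and $P_\omega=N_1\cup N_2$.

\smallskip
\emph{No tacnode of $C$ lies on these lines.} At the first eight tacnodes, $Y=1$ and $Z$ is a nonzero element of $\mathbb Q(\omega)$, while $X^2=\pm2\omega$. Since $\omega$ is a square in $\mathbb Q(\omega)$ and $\pm2$ are not, we have $X\notin\mathbb Q(\omega)$. In the expansion of (\ref{pair}), the term $-2cXZ$ is then the only one outside $\mathbb Q(\omega)$, so $P_c\neq0$. At the two points of $C_3\cap C_4$ the value of $P_c$ is $-(1+\omega^2c^2)\neq0$. At $(0:0:1)$ it is $c^2\neq0$.

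\smallskip
\emph{The singular points of $\Lambda$.} These are the four points $M_i\cap N_j$, the two vertices $(c:0:1)$ of the line pairs, and the four points $\{a,a\}$ with $a\in B$. We have
$$\omega P_1-P_\omega=(\omega-1)X^2-3\omega Y^2+(\omega-\omega^2)Z^2=(\omega-\omega^2)\,C_4.$$
Hence $C_4$ passes through the four points $M_i\cap N_j$. Each of the four lines contains two of them, so it is transversal to $C_4$. These points are smooth on $C$, because the singular points of $C$ on $C_4$ are all tacnodes. This gives (d).

The remaining six points are not on $C$. At $(c:0:1)$, the forms $C_1$ and $C_2$ take the value $c^2$. The form $K_m$ takes the value $mc^2+1$, which is nonzero because $1\pm\omega\notin\{-1,-\omega\}$. At $\{a,a\}$ we have
$$\frac{Z^2}{Y^2}=\frac{c^2}{c^2+1}\in\Bigl\{\frac12,\,-\omega\Bigr\}.$$
On $C\cap Q$ this ratio is $1$ or $1\pm\omega$, by Section \ref{conicsec} and (\ref{onQ}).

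\smallskip
\emph{The conics $C_1$ and $C_2$.} In terms of pairs $\{x,y\}$, their equations are
$$(x-y)^2=4\qquad\text{and}\qquad (1/x-1/y)^2=4.$$
Thus for $a\neq0,\infty$ the line $L_a$ meets each of them at two distinct points, hence transversally. The two nodes of $C$ are
$$\{1+\sqrt2,\,-1+\sqrt2\}\qquad\text{and}\qquad\{1-\sqrt2,\,-1-\sqrt2\}.$$
The first entries are $a_1$ and $a_2$. The second entries are the roots of $x^2+2x-1$, so they are not in $B$. This gives (b).

\smallskip
\emph{The conic $C_3$.} The restriction of $K_m$ to the line $X=cZ+rY$ is
$$(mc^2+1)Z^2+2mcr\,YZ+m(c^2+m-1)Y^2,$$
with discriminant
$$4m(1-m)\bigl(1-(1-m)c^2\bigr).$$
For $m=1-\omega$ this vanishes when $c=\omega$, and does not vanish when $c=1$. So $C_3$ is tangent to $N_1,N_2$ and transversal to $M_1,M_2$. We have seen that the lines $N_i$ contain no singular point of $C$, and that $C_3$ contains no singular point of $\Lambda$. This gives (c).

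Every intersection of a component of $C$ with a component of $\Lambda$ has now been examined, and Proposition \ref{config} follows. \qed

\end{document}
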